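\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\laz}{\mathbb{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\smk}{\mathbf{Sm}_k}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\MGL}{\operatorname{MGL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{Exponential operations in Algebraic Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
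\maketitle

\begin{abstract}
Over a field of characteristic zero, A.~Vishik proved that operations, additive or not, from a theory
$\Omega^*\otimes_{\laz}A$ to an oriented cohomology theory $B^*$ are classified by their action on products of
projective spaces. We give a short proof. Every such action is a linear functional of a universal one which turns
sums into products, and every class becomes a polynomial in first Chern classes after blowing up. These two facts
dictate a formula for the operation, and its consistency comes down to a computation on the intersection of two divisors.
Neither poly-operations nor discrete Taylor expansions are needed. The classification of poly-operations follows as a corollary.
\end{abstract}

\tableofcontents

\section{Introduction}

In Topology, unstable operations between good complex oriented theories are linear functionals on the homology of
infinite loop spaces. For complex cobordism, D.~Ravenel and W.~S.~Wilson \cite{RW} described this homology in terms of
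$\mathbb{CP}^{\infty}$ and formal group laws, and T.~Kashiwabara \cite{Ka} showed that operations can be read off from
products of projective spaces. Related methods apply to theories represented by motivic spaces; see \cite{BH} for recent work.

An oriented cohomology theory on smooth algebraic varieties, in the sense of M.~Levine and F.~Morel \cite{LM}, comes
without representing spaces. Nevertheless, A.~Vishik proved that the same classification holds whenever the source is a
\emph{theory of rational type}, that is, has the form $\Omega^*\otimes_{\laz}A$. He treated additive operations in \cite{V1}
and arbitrary ones in \cite[Theorem 5.1]{V2}. The latter result, Theorem \ref{MAIN} below, underlies the construction of the
total Symmetric operation \cite{V4} and of Chern classes on Morava K-theories \cite{Se}.

The only proof we know of is the original one. It defines the operation by a Riemann--Roch type formula on classes
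supported on a normal crossing divisor. One must then show that this formula commutes with pull-backs and respects three
families of relations. Sums are handled by a discrete Taylor expansion, and this forces the induction to carry
poly-operations of all arities together with four coherence conditions on them.

In this article we keep Vishik's induction on dimension and his Riemann--Roch formula for a single smooth divisor, and
make two changes. The first disposes of non-additivity. Every transformation on products of projective spaces is a linear
functional of an \emph{exponential} one, which satisfies $G(\alpha+\beta)=G(\alpha)G(\beta)$ like the total Chern class
(Proposition \ref{univ}). So we only have to construct homomorphisms of abelian groups. This step is formal, and imitates
the Pontryagin product of \cite{RW}.

The second change makes compatibility with pull-backs automatic. After blowing up, any class is a polynomial in first
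Chern classes (Proposition \ref{gen}). For Chow groups this was found by Vishik, for another purpose, in
\cite[Section 6.1]{V3}. On such a polynomial the value of the operation is prescribed, and we take this as the definition.
What has to be shown is that a polynomial representing zero is sent to $1$. We write such a polynomial as a sum of terms,
one for each component of a normal crossing divisor, which cancel along the pairwise intersections (Proposition \ref{rel}).
The Riemann--Roch formula shows that their values cancel as well.

We rely on resolution of singularities, on the basic properties of $\Omega^*$, and on Levine's comparison of $\Omega^*$ with
$\MGL$, stated as Theorem \ref{Levine}. None of these concerns operations, and all three enter the original proof, the
last one through the presentation of $\Omega^*$ in \cite[Section 4]{V1}. The statements we need from \cite{V1,V2,V3} are
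reproved here, apart from the identification of the term ``rational type''. The proof also shows that surjectivity in the
localization axiom for the target theory is superfluous.

Section \ref{sec-theories} contains the geometry and does not involve operations. Exponential transformations are
introduced in Section \ref{sec-exp}. The theorem is stated and proved in Section \ref{sec-main}, and its version for
poly-operations is deduced in Section \ref{sec-poly}.

\section{Theories of rational type}
\label{sec-theories}

We fix a field $k$ of characteristic zero. A \emph{variety} is an object of the category $\smk$ of smooth quasi-projective
$k$-schemes. It may be disconnected.

\begin{definition}
\label{theory}
A \emph{theory} is an oriented cohomology theory $B^*$ on $\smk$, in the sense of \cite[Definition 1.1.2]{LM}, which satisfies:
\begin{itemize}
\item[(Loc)] for a smooth divisor $\iota:D\to X$, any class vanishing on $X\setminus D$ lies in $\iota_*B^*(D)$.
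\end{itemize}
An \emph{operation} $A^*\to B^*$ is a collection of maps of sets $A^*(X)\to B^*(X)$ which commute with pull-backs and preserve zero.
\end{definition}

The localization axiom of \cite[Definition 2.1]{V2} implies (Loc), so all the theories considered there are covered.
We write $B=B^*(\operatorname{Spec}k)$. First Chern classes are nilpotent and obey a formal group law,
$c_1(L\otimes M)=c_1(L)+_Bc_1(M)$. The class of the zero locus of a transversal section of a vector bundle is the top Chern class.
By definition,
$$
B^*((\pp^{\infty})^l)=\varprojlim\nolimits_N B^*((\pp^N)^l)=B[[z_1,\dots,z_l]].
$$
For a commutative $B$-algebra $R$ we put $B_R(X)=B^*(X)\otimes_BR$. These rings are not graded, but they inherit pull-backs,
push-forwards and Chern classes, along with homotopy invariance and the projection, transversal base change and projective bundle formulas.

Algebraic cobordism $\Omega^*$ is the universal oriented theory, and its coefficient ring is the Lazard ring $\laz$. Moreover,
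\begin{equation}
\label{Omega}
\Omega^n(X)=0\ \text{ for } n>\dim X,\qquad \Omega^*(X)/\laz^{<0}\Omega^*(X)=\CH^*(X);
\end{equation}
see \cite[Section 1.2]{LM}. A \emph{theory of rational type} is one of the form $\Omega^*\otimes_{\laz}A$. This is the sense in
which the term is used in \cite[Section 2.1]{V2}; it agrees with the original definition by \cite[Proposition 4.7]{V1}.
From now on $A^*$ is a theory of rational type and $B^*$ is any theory.

A \emph{modification} is a composition of blow-ups in smooth nowhere dense centers. By Hironaka \cite{Hi}:
\begin{itemize}
\item[(H1)] The preimage of a nowhere dense closed subset under a suitable modification is a divisor with strict normal crossings.
\item[(H2)] For a modification $X'\to X$ and any map $f:Y\to X$, there is a modification $\rho:Y'\to Y$ such that $f\rho$ lifts to $X'$.
\end{itemize}
For (H2), note that the fibers of a smooth blow-up are projective spaces, so $f$ lifts at the generic points of $Y$, and it remains to
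resolve the indeterminacy. In particular, finitely many modifications of $X$ are dominated by a single one.

\subsection{Deformation to the normal cone and blow-ups}

The facts in this subsection are standard; cf.\ \cite[Sections 6.7, 15.2]{Fu} and \cite[Proposition 7.6]{V1}.
Let $\iota:Z\to X$ be a smooth closed subvariety of positive (locally constant) codimension $r$, with normal bundle $N$.
Its \emph{deformation space} is the blow-up $W$ of $X\times\pp^1$ along $Z\times 0$. The fiber of $W$ over $\infty$ is $X$.
The fiber over $0$ is the sum of $X_0=\operatorname{Bl}_ZX$ and the bundle $p:P\to Z$ of lines in $N\oplus\co$.
The strict transform $h:Z\times\pp^1\to W$ misses $X_0$. It meets $X$ transversally along $Z$, and meets $P$ transversally along the
section $s:Z\to P$ cut out by the canonical section of $p^*N\otimes\co(1)$. So, for a class $w$ on $Z$, the class
$\wt{w}=h_*\mathrm{pr}_Z^*w$ on $W$ satisfies
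\begin{equation}
\label{def}
\wt{w}|_X=\iota_*w,\qquad \wt{w}|_{X_0}=0,\qquad \wt{w}|_P=s_*w=c_r(p^*N\otimes\co(1))\cdot p^*w .
\end{equation}

\begin{lemma}
\label{deform}
\textup{(1)} If $b\in B_R(W)$ and $b|_{X_0}=0$, then $b|_X=\iota_*p_*(b|_P)$.

\textup{(2)} For $w\in B_R(Z)$ we have $\iota^*\iota_*w=c_r(N)\cdot w$.
\end{lemma}

\begin{proof}
(1) On $W$ we have $[X]=[X_0]+_B[P]$ and $b\cdot[X_0]=0$. Hence $b\cdot[X]=b\cdot[P]$. Push this forward along the projection $W\to X$.

(2) The class $h^*\wt{w}$ has equal restrictions to $Z\times\infty$ and $Z\times 0$. Compute them by (\ref{def}), noting that $s^*\co(1)$ is trivial.
\end{proof}

\begin{proposition}
\label{blowup}
Let $\pi:X'\to X$ be the blow-up along $Z$, with exceptional divisor $e:E\to X'$ and projection $\varepsilon:E\to Z$.
Then $\pi^*:B_R(X)\to B_R(X')$ is injective, and its image contains every $b'$ with $e^*b'\in\varepsilon^*B_R(Z)$.
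\end{proposition}

\begin{proof}
By (\ref{Omega}), the element $\pi_*(1)-1$ lies in the nilpotent ideal of $\Omega^*(X)$ generated by classes of positive degree.
So $\pi_*(1)$ is invertible in every theory, and $\pi^*$ is injective by the projection formula.

Let $N_E\subset\varepsilon^*N$ be the normal bundle of $E$, and put $\zeta=c_1(N_E)$ and $Q=\varepsilon^*N/N_E$.
The map $\pi\times id$ induces a map $\Pi:W'\to W$ from the deformation space of $E\subset X'$, whose parts we mark with primes.
It sends $X'_0$ to $X_0$, and on $P'$ it is induced by $N_E\subset\varepsilon^*N$. By (\ref{def}) and the Whitney formula,
$(\Pi^*\wt{w})|_{P'}=s'_*(c_{r-1}(Q)\,\varepsilon^*w)$. So Lemma \ref{deform}(1), applied to $\Pi^*\wt{w}$, gives
\begin{equation}
\label{key}
\pi^*\iota_*w=e_*\bigl(c_{r-1}(Q)\,\varepsilon^*w\bigr),\qquad\text{where}\quad
c_{r-1}(Q)=\sum_{m=0}^{r-1}(-\zeta)^m\varepsilon^*c_{r-1-m}(N).
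\end{equation}
For $b'\in B^*(X')$, the difference $b'-\pi^*\pi_*b'$ vanishes off $E$, and so lies in $e_*B^*(E)$ by (Loc). The powers
$1,\zeta,\dots,\zeta^{r-1}$ form a basis of $B^*(E)$ over $B^*(Z)$. Eliminating the last of them by (\ref{key}), we get
$$
b'=\pi^*b+\sum_{m=0}^{r-2}e_*(\zeta^m\varepsilon^*w_m).
$$
By $R$-linearity, every $b'\in B_R(X')$ has such an expression as well. By Lemma \ref{deform}(2),
$e^*b'=\varepsilon^*\iota^*b+\sum_{m=0}^{r-2}\zeta^{m+1}\varepsilon^*w_m$. If this lies in $\varepsilon^*B_R(Z)$, then all the $w_m$ vanish.
\end{proof}

In particular, any equality in $B_R(X)$ can be checked after a modification.

\subsection{Generators}

For connected $X$, take the ring of power series over $A$ in variables $x_L$, $L\in\Pic(X)$, each series involving only finitely many
variables. Let $S(X)$ be its quotient by the ideal generated by
\begin{equation}
\label{ideal}
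x_{\co}\qquad\text{and}\qquad x_{L\otimes M}-(x_L+_Ax_M),\quad L,M\in\Pic(X).
\end{equation}
This is a variant of the formal group ring of \cite{CPZ}. For general $X$, let $S(X)$ be the product of these rings over the components.
Then $S$ is a contravariant functor on $\smk$, and $x_L\mapsto c_1^A(L)$ defines a natural ring homomorphism
$$
\ev:S(X)\to A^*(X).
$$

\begin{proposition}
\label{gen}
For any $a\in A^*(X)$ there is a modification $\pi:X'\to X$ with $\pi^*a\in\ev S(X')$.
\end{proposition}

\begin{proof}
We may assume that $X$ is connected. First let $A^*=\CH^*$, where we use a double induction as in \cite[Section 6.1]{V3}.
Call a class \emph{good} if the statement holds for it. A class is good if its pull-back to some modification is, and sums of good
classes are good by (H2). We argue by induction on $\dim X$. Classes of codimension zero are good. By (H1), a class of positive
codimension becomes, on a modification, a sum of push-forwards from smooth divisors. So it suffices to prove the following claim and apply it with $g=id$.

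\smallskip
\emph{Let $\iota:D\to X$ be a smooth divisor, $g:D\to T$ a smooth morphism with $\dim T<\dim X$, and $y\in\CH^*(T)$.
Then $\iota_*g^*y$ is good.}
\smallskip

We use induction on $\dim T$, and may assume that $T$ is connected. Let $V\subset T$ be smooth, closed and nowhere dense.
Let $\pi:X'\to X$ be the blow-up along $g^{-1}(V)$, with exceptional divisor $e:E\to X'$, and let $\iota':D'\to X'$ be the strict
transform of $D$. Then $D'=D\times_TT'$ is smooth over $T'=\operatorname{Bl}_VT$, and $E$ is smooth over $V$. We claim that
\begin{equation}
\label{move}
\pi^*\iota_*g^*y=\iota'_*(y|_{D'})+e_*(y|_E).
\end{equation}
Both sides have the same image under $\pi_*$, since $E\to g^{-1}(V)$ has fibers of positive dimension. Both restrict to
$\pi^*[D]|_E\cdot y|_E$ on $E$, since $\pi^*[D]=[D']+[E]$. By Proposition \ref{blowup}, their difference has the form $\pi^*b$,
and then $b=\pi_*\pi^*b=0$.

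The last term of (\ref{move}) is good because $\dim V<\dim T$. So we may replace $(X,D,T,y)$ by $(X',D',T',y|_{T'})$.
The Proposition holds for $T$, so after several such moves $y$ is a polynomial in divisor classes. By Bertini's theorem, it is then a
polynomial in the classes of smooth divisors $V_1,\dots,V_n\subset T$. Now make the moves with $V=V_1,\dots,V_n$ in turn.
They do not change $D$, $T$ or $y$. From the $m$-th move on, $g^*[V_m]$ is the restriction of a divisor class on the ambient variety,
namely of the $m$-th exceptional divisor. In the end $g^*y=\iota^*q$ for a polynomial $q$ in divisor classes, and
$\iota_*g^*y=[D]\cdot q$ is good. This settles the case of Chow groups.

Now let $a\in\Omega^n(X)$. By the above and (\ref{Omega}), after a modification $a$ is a polynomial in first Chern classes plus an
$\laz$-linear combination of classes of degree $>n$. Descending induction on $n$ proves the statement for $\Omega^*$.
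It follows for $A^*$ by $A$-linearity.
\end{proof}

\subsection{Relations}

To describe the kernel of $\ev$ we use the following result of Levine. The Hopkins--Morel spectral sequence on which it rests is established in \cite{Ho}.

\begin{theorem}[{\cite[Theorem 3.1 and Section 4]{Le}}]
\label{Levine}
Let $X$ be a connected variety with function field $K$.
\begin{itemize}
\item[\textup{(1)}] For closed $Z\subset X$, the natural map $\Omega_{\dim X-*}(Z)\to\MGL_Z^{2*,*}(X)$ is an isomorphism compatible with
push-forwards. For $Z=X$ this is an isomorphism of oriented theories.
\item[\textup{(2)}] $\MGL^{2*,*}(K)=\laz$, and the $\laz$-module $\MGL^{2*-1,*}(K)$ is generated by the classes
$\psi(f)\in\MGL^{1,1}(K)$ of the elements $f\in K^{\times}$.
\end{itemize}
\end{theorem}

Let $Z\subset X$ be closed and nowhere dense, with complement $X^{\circ}$, and put $A_Z^*(X)=\MGL_Z^{2*,*}(X)\otimes_{\laz}A$.
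This is an $A^*(X)$-algebra without unit, in which a product depends only on the image of either factor in $A^*(X)$ and on the other factor.
We recall first Chern classes with supports; see \cite[Section 5]{Le} and \cite[Section 1.4]{Na}. A divisor $C$ supported in $Z$ gives
a line bundle trivialized over $X^{\circ}$, that is, a pointed map $X/X^{\circ}\to B\mathbb{G}_m\simeq\pp^{\infty}$.
Pulling back the universal first Chern class, we get a lift $\cl{C}\in A^1_Z(X)$ of $c_1^A(\co(C))$. These classes are nilpotent,
commute with pull-backs, and satisfy
$$
\cl{0}=0,\qquad \cl{C+C'}=\cl{C}+_A\cl{C'},
$$
the second identity being pulled back from $\pp^{\infty}\times\pp^{\infty}$. If $C$ is a smooth divisor and $a\in A^*(X)$, then
$\cl{C}\cdot a$ is the push-forward of $a|_C$.

For a unit $f$ on $X^{\circ}$, the class $\psi(f)$ is defined in the same way by the map $S^1\wedge X^{\circ}_+\to B\mathbb{G}_m$ given by $f$.
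The composition of this map with the connecting map $X/X^{\circ}\to S^1\wedge X^{\circ}_+$ classifies $\co_X$ trivialized by $f^{\pm1}$.
So the boundary $\partial\psi(f)$ is, up to sign, the class of a principal divisor. By Theorem \ref{Levine}, the localization sequence reads
$$
\MGL^{2*-1,*}(K)\xrightarrow{\ \partial\ }\varinjlim\nolimits_Z\MGL_Z^{2*,*}(X)\to\Omega^*(X)\to\laz\to 0 .
$$
The last map splits, so the sequence stays exact after tensoring with $A$. We obtain:
\begin{itemize}
\item[(R1)] An element of $A_Z^*(X)$ which vanishes in $A^*(X)$ becomes, after enlarging $Z$, an $A$-linear combination of classes $\cl{\ddiv f}$.
\end{itemize}

Now let $D\subset X$ be a divisor with strict normal crossings, with components $D_1,\dots,D_n$ and embeddings
$\iota_{ij}:D_i\cap D_j\to D_i$ for $i\neq j$. Then:
\begin{itemize}
\item[(R2)] If the push-forwards of elements $a_i\in A^*(D_i)$ add up to zero in $A_D^*(X)$, then
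$a_i=\sum_{j\neq i}(\iota_{ij})_*a_{ij}$ for some $a_{ij}=-a_{ji}\in A^*(D_i\cap D_j)$.
\end{itemize}
Indeed, we claim that $\bigoplus_{i<j}A^*(D_i\cap D_j)\to\bigoplus_iA^*(D_i)\to A_D^*(X)\to 0$ is exact. It is enough to check this for
$A=\laz$. Since $\Omega_*$ is generated by classes of irreducible varieties, $\Omega_*$ of a finite union of closed subsets is generated by
$\Omega_*$ of these subsets. This gives surjectivity. Suppose that $(a_i)$ maps to zero, and put $D'=\bigcup_{i<n}D_i$.
The Mayer--Vietoris sequence for $\MGL$ with supports gives an element of $\Omega_*(D'\cap D_n)$ which maps to $a_n$ on $D_n$ and to
$-\sum_{i<n}a_i$ on $D'$. Write it as a sum of elements $a_{ni}\in\Omega^*(D_i\cap D_n)$ and put $a_{in}=-a_{ni}$.
The elements $a_i-(\iota_{in})_*a_{in}$, $i<n$, add up to zero on $D'$, and we conclude by induction on $n$.

\begin{proposition}
\label{rel}
Let $X$ be connected, and let $\delta\in S(X)$ satisfy $\ev(\delta)=0$. Then there are a modification $\pi:X'\to X$, a divisor with strict
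normal crossings on $X'$ with components $D_i$, and elements $\delta_i\in S(X')$ and $a_{ij}=-a_{ji}\in A^*(D_i\cap D_j)$ such that
$$
\pi^*\delta=\sum_ix_{\co(D_i)}\,\delta_i\qquad\text{and}\qquad \ev(\delta_i)|_{D_i}=\sum_{j\neq i}(\iota_{ij})_*a_{ij}.
$$
\end{proposition}

\begin{proof}
Write $\delta=\alpha(x_{\co(C_1)},\dots,x_{\co(C_l)})$ for a power series $\alpha$ and divisors $C_m$ supported in some $Z$.
Restriction to the generic point shows that $\alpha$ has no constant term. So $\alpha(\cl{C_1},\dots,\cl{C_l})\in A_Z^*(X)$ is defined, and it
vanishes in $A^*(X)$. By (R1), after enlarging $Z$ it equals $\sum_{\nu}e_{\nu}\cl{\ddiv f_{\nu}}$ with $e_{\nu}\in A$.
Append the divisors $\ddiv f_{\nu}$ to the list of the $C_m$, with new variables $y_{\nu}$, and subtract $\sum_{\nu}e_{\nu}y_{\nu}$ from $\alpha$.
This does not change $\delta$, because $x_{\co}=0$. So we may assume that $\alpha(\cl{C_1},\dots,\cl{C_l})=0$.

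By (H1), choose $\pi$ so that $D=\pi^{-1}(Z)$ has strict normal crossings. Each $\pi^*C_m$ is an integral combination of the components $D_i$.
Both $C\mapsto x_{\co(C)}$ and $C\mapsto\cl{C}$ turn sums into formal sums. So there is a power series
$\beta=\sum_iz_i\beta_i\in A[[z_1,\dots,z_n]]$ with
$$
\pi^*\delta=\beta(x_{\co(D_1)},\dots,x_{\co(D_n)})\qquad\text{and}\qquad\beta(\cl{D_1},\dots,\cl{D_n})=0\ \text{ in }A^*_D(X').
$$
Put $\delta_i=\beta_i(x_{\co(D_1)},\dots,x_{\co(D_n)})$. The second equality says that $\sum_i\cl{D_i}\cdot\ev(\delta_i)=0$, and (R2) applies.
\end{proof}

\section{Exponential transformations}
\label{sec-exp}

Consider the following maps between the spaces $(\pp^{\infty})^l$, $l\geq 0$, and their effect on power series:
\begin{itemize}
\item[(i)] permutations of the factors, which permute the variables;
\item[(ii)] partial diagonals, which identify two variables;
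\item[(iii)] partial Segre embeddings, which replace a variable by the formal sum of two new ones;
\item[(iv)] partial point embeddings, which set a variable equal to zero;
\item[(v)] partial projections, which adjoin an unused variable.
\end{itemize}
We call these maps of power series, and their compositions, \emph{substitutions}. They act on power series over $A$, using $+_A$,
and on power series with coefficients in any $B$-module, using $+_B$.

\begin{definition}
A \emph{transformation} with values in a $B$-module $M$ is a family of maps of sets
$G:A[[z_1,\dots,z_l]]\to M[[z_1,\dots,z_l]]$, $l\geq0$, commuting with substitutions.
A transformation with values in a commutative $B$-algebra is \emph{exponential} if $G(0)=1$ and $G(\alpha+\beta)=G(\alpha)G(\beta)$.
\end{definition}

By (i) and (v), we may name the variables as we please and ignore the unused ones.

\begin{proposition}
\label{univ}
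There is an exponential transformation $U$, with values in a commutative $B$-algebra $H$, such that every transformation with values in $B$
has the form $\varphi\circ U$ for a $B$-linear map $\varphi:H\to B$.
\end{proposition}

\begin{proof}
Let $F$ be the free $B$-module on the symbols $(\alpha;m)$, where $l\geq 0$, $\alpha\in A[[z_1,\dots,z_l]]$ and $m\in\mathbb{Z}_{\geq0}^l$.
Put $U(\alpha)=\sum_m(\alpha;m)z^m$. Let $I\subset F$ be spanned by the coefficients of all the series $U(\sigma\alpha)-\sigma U(\alpha)$,
where $\sigma$ is a substitution, and let $H=F/I$. Then $U$ is a transformation with values in $H$. A transformation $G$ with values in $B$ equals
$\varphi\circ U$, where $\varphi(\alpha;m)$ is the coefficient of $z^m$ in $G(\alpha)$.

Concatenation of the lists of variables, $(\alpha;m)\cdot(\beta;n)=(\alpha(z)+\beta(w);(m,n))$, makes $F$ an associative $B$-algebra.
Its unit is the symbol with $l=0$ and $\alpha=0$. For disjoint lists $z$ and $w$ we have, by definition,
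\begin{equation}
\label{prod}
U(\alpha(z))\cdot U(\beta(w))=U(\alpha(z)+\beta(w)).
\end{equation}
A substitution $\sigma$ in $z$ is also a substitution in $(z,w)$ which fixes $w$, and so
$$
\bigl(U(\sigma\alpha)-\sigma U(\alpha)\bigr)\cdot U(\beta)=U(\sigma(\alpha+\beta))-\sigma U(\alpha+\beta).
$$
The same holds for multiplication on the left. Thus $I$ is a two-sided ideal, and $H$ is an algebra. It is commutative by (i).
Setting $w=z$ in (\ref{prod}), which (ii) allows, gives $U(\alpha+\beta)=U(\alpha)U(\beta)$. Finally, $U(0)=1$ for every $l$ by (v).
\end{proof}

\begin{lemma}
\label{hat}
An exponential transformation $G$ with values in $R$ defines a natural homomorphism of groups $\wh{G}:(S(X),+)\to B_R(X)^{\times}$,
given on each component of $X$ by
$$
\wh{G}\bigl(\alpha(x_{L_1},\dots,x_{L_l})\bigr)=G(\alpha)\bigl(c_1^B(L_1),\dots,c_1^B(L_l)\bigr).
$$
\end{lemma}

\begin{proof}
The right side is a finite sum. By (i), (ii) and (v) it depends only on the series in the variables $x_L$, even if some of the $L_i$ coincide.
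So it defines a natural homomorphism on such series. Let $\alpha$ be a multiple of $z_1-(z_2+_Az_3)$. The substitution of the formal sum of
$z_2$ and $z_3$ for $z_1$ kills $\alpha$, and so $G(\alpha)(z_2+_Bz_3,z_2,z_3,\dots)=G(0)=1$. Similarly, $G(\alpha)(0,z_2,\dots)=1$ if $\alpha$ is a
multiple of $z_1$. Hence our homomorphism is trivial on the ideal generated by (\ref{ideal}).
\end{proof}

If $t$ is an extra variable, then $G^t(\alpha)=G(t\alpha)$ is an exponential transformation with values in $R[[t]]$.
We shall pass without comment from $B_{R[[t]]}(X)$ to $B_R(X)[[t]]$ by the evident map, which commutes with pull-backs and push-forwards.
Directly from the definitions,
\begin{equation}
\label{twist}
\wh{G^t}(\alpha)\big|_{t=c_1^B(L)}=\wh{G}(x_L\,\alpha)\qquad\text{for }\alpha\in S(X),\ L\in\Pic(X).
\end{equation}

\section{Main result}
\label{sec-main}

\begin{theorem}[{Vishik \cite[Theorem 5.1]{V2}}]
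\label{MAIN}
Let $A^*$ be a theory of rational type and $B^*$ any theory. Restriction to products of projective spaces is a bijection from the set of
operations $A^*\to B^*$ onto the set of families of zero-preserving maps
$$
A^*((\pp^{\infty})^l)\to B^*((\pp^{\infty})^l),\qquad l\geq0,
$$
which commute with the pull-backs along the maps \textup{(i)--(v)} of Section \ref{sec-exp}.
\end{theorem}

The main step is to prove the following statement for every $d\geq 0$.
\begin{itemize}
\item[$(K_d)$] \emph{Let $G$ be any exponential transformation, with values in any $R$. If $\dim X\leq d$ and $\delta\in S(X)$
satisfies $\ev(\delta)=0$, then $\wh{G}(\delta)=1$.}
\end{itemize}
If $X$ is connected of dimension zero, then $S(X)=A=A^*(X)$ by Theorem \ref{Levine}. So $(K_0)$ holds.

\subsection{Inductive assumption}
\label{assumption}

Assume $(K_d)$, and let $G$ be an exponential transformation with values in $R$.

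\begin{definition}
Let $X$ be a variety of any dimension. We call $b\in B_R(X)$ a \emph{value} of $G$ at $a\in A^*(X)$ if $f^*b=\wh{G}(\alpha)$
for every map $f:Y\to X$ with $\dim Y\leq d$ and every $\alpha\in S(Y)$ with $\ev(\alpha)=f^*a$.
\end{definition}

Any pull-back of a value at $a$ is a value at the pull-back of $a$. By $(K_d)$, the element $\wh{G}(\alpha)$ is a value at $\ev(\alpha)$.

\begin{proposition}
\label{values}
A value at $a\in A^*(X)$ exists if $\dim X\leq d+1$, and is unique if $\dim X\leq d$.
\end{proposition}

\begin{proof}
By Proposition \ref{gen}, there is a modification on which $a$ lies in the image of $\ev$. If $\dim X\leq d$, the pull-back of a value to this
modification is prescribed, so the value is unique.

We prove existence by induction on $\dim X$ and then on the number of blow-ups in such a modification. If there are none, then $a=\ev(\alpha)$ and
we take $\wh{G}(\alpha)$. Otherwise let $\pi:X'\to X$ be the first blow-up, with center $Z$ and exceptional divisor $E$.
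By induction, there are values $b'$ at $\pi^*a$ and $b_Z$ at $a|_Z$. Their pull-backs to $E$ are both values at $a|_E$, and they coincide because
$\dim E\leq d$. By Proposition \ref{blowup}, $b'=\pi^*b$ for some $b$.

To see that $b$ is a value at $a$, take $f:Y\to X$ and $\alpha$ as in the definition. By (H2), there are a modification $\rho:Y'\to Y$ and a
map $f':Y'\to X'$ with $\pi f'=f\rho$. Then $\rho^*f^*b=f'^*b'=\wh{G}(\rho^*\alpha)=\rho^*\wh{G}(\alpha)$, and $\rho^*$ is injective.
\end{proof}

For $\dim X\leq d$, write $G_X(a)$ for the value at $a$. These maps commute with pull-backs, and $G_X\circ\ev=\wh{G}$.
Since $(K_d)$ covers all exponential transformations, we also have the values of $G^t$ and of $(G^t)^u$ at $a$. We denote them by
$$
G_X(ta)\in B_R(X)[[t]]\qquad\text{and}\qquad G_X(tua)\in B_R(X)[[t,u]].
$$
They have the following properties.
\begin{itemize}
\item[(a)] $G_X$ is a homomorphism $A^*(X)\to B_R(X)^{\times}$. Likewise, $a\mapsto G_X(ta)$ is a homomorphism.
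\item[(b)] $G_X(ta)|_{t=c_1^B(L)}=G_X(c_1^A(L)\,a)$. For $L=\co$ this gives $G_X(ta)\equiv1\pmod t$.
\item[(c)] $G_X(tua)$ is symmetric in $t$ and $u$, and $G_X(tua)\equiv 1\pmod{tu}$.
\end{itemize}
Indeed, each of them can be checked after a modification, where the classes involved lie in the image of $\ev$. There (a) is Lemma \ref{hat}
and (b) is (\ref{twist}). Property (c) holds for the series $G(tu\alpha)$ by (i) and (iv).

\subsection{Induction step}

We continue to assume $(K_d)$. Let $\iota:D\to X$ be a smooth divisor, where $\dim X\leq d+1$. Let $N$ be its normal bundle and $\lambda=c_1^B(N)$.
For $a\in A^*(D)$, write $G_D(ta)=1+t\,v(t)$ and put
$$
\Gamma_D(a)=1+\iota_*v(\lambda)\in B_R(X).
$$
Part (3) of the next lemma is the Riemann--Roch formula of \cite{V2} for a divisor. For the total Chern class it goes back to \cite{Jou},
and we prove it by the deformation argument of \cite[Section 15.3]{Fu}.

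\begin{lemma}
\label{RR}
\textup{(1)} $\Gamma_D$ is a homomorphism $A^*(D)\to B_R(X)^{\times}$.

\textup{(2)} For $\alpha\in S(X)$ we have $\Gamma_D(\ev(\alpha)|_D)=\wh{G}(x_{\co(D)}\,\alpha)$.

\textup{(3)} If $\dim X\leq d$, then $\Gamma_D(a)=G_X(\iota_*a)$.
\end{lemma}

\begin{proof}
(1) By Lemma \ref{deform}(2) and the projection formula, $(1+\iota_*w)(1+\iota_*w')=1+\iota_*(w+w'+\lambda ww')$.
So the map $1+t\,v(t)\mapsto1+\iota_*v(\lambda)$ is multiplicative, and it remains to use (a).

(2) Write $\wh{G^t}(\alpha)=1+t\,v(t)$ in $B_R(X)[[t]]$. Its restriction to $D$ is $G_D(ta)$ for $a=\ev(\alpha)|_D$.
Put $\mu=\iota_*(1)=c_1^B(\co(D))$. By the projection formula, $\Gamma_D(a)=1+\mu\,v(\mu)$, which equals $\wh{G}(x_{\co(D)}\alpha)$ by (\ref{twist}).

(3) The deformation space $W$ of $D\subset X$ has dimension $\leq d+1$. So, by Proposition \ref{values}, there is a value $b$ at $\wt{a}\in A^*(W)$.
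The varieties $X$, $X_0$ and $P$ have dimension $\leq d$, so the restrictions of $b$ to them are determined by (\ref{def}).
Namely, $b|_X=G_X(\iota_*a)$ and $b|_{X_0}=1$. With $L=p^*N\otimes\co(1)$ we have $c_1^B(L)=s_*(1)$, and (b) gives
$$
b|_P=G_P(c_1^A(L)\,p^*a)=\bigl(1+t\,p^*v(t)\bigr)\big|_{t=s_*(1)}=1+s_*v(\lambda).
$$
Applying Lemma \ref{deform}(1) to $b-1$, we get $G_X(\iota_*a)-1=\iota_*p_*s_*v(\lambda)=\iota_*v(\lambda)$.
\end{proof}

\begin{lemma}
\label{symm}
Let $D_1$ and $D_2$ be transversal smooth divisors on $X$, where $\dim X\leq d+1$. Then, for $a\in A^*(D_1\cap D_2)$,
$$
\Gamma_{D_1}((\iota_{12})_*a)=\Gamma_{D_2}((\iota_{21})_*a).
$$
\end{lemma}

\begin{proof}
Let $\kappa:D_1\cap D_2\to X$ be the embedding and $\lambda_i=\kappa^*c_1^B(\co(D_i))$. By (c), we can write
$G_{D_1\cap D_2}(tua)=1+tu\,w(t,u)$ with $w$ symmetric. Since $\dim D_1\leq d$, Lemma \ref{RR}(3) applies to the transformation $G^t$ and the divisor
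$D_1\cap D_2\subset D_1$. It gives
$$
G_{D_1}\bigl(t\,(\iota_{12})_*a\bigr)=1+t\,(\iota_{12})_*w(t,\lambda_2).
$$
Hence $\Gamma_{D_1}((\iota_{12})_*a)=1+\kappa_*w(\lambda_1,\lambda_2)$. This does not change when $D_1$ and $D_2$ are exchanged.
\end{proof}

\begin{proposition}
$(K_d)$ implies $(K_{d+1})$.
\end{proposition}

\begin{proof}
Let $X$ be connected of dimension $\leq d+1$, and let $\ev(\delta)=0$. Take $\pi$, $D_i$, $\delta_i$ and $a_{ij}$ from Proposition \ref{rel}.
By parts (2) and (1) of Lemma \ref{RR},
$$
\pi^*\wh{G}(\delta)=\prod_i\wh{G}(x_{\co(D_i)}\delta_i)=\prod_i\Gamma_{D_i}\bigl(\ev(\delta_i)|_{D_i}\bigr)
=\prod_{i<j}\Gamma_{D_i}\bigl((\iota_{ij})_*a_{ij}\bigr)\cdot\Gamma_{D_j}\bigl((\iota_{ji})_*a_{ij}\bigr)^{-1}.
$$
Each factor of the last product is $1$ by Lemma \ref{symm}. Since $\pi^*$ is injective, $\wh{G}(\delta)=1$.
\end{proof}

\subsection{Existence and uniqueness}

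\begin{proof}[Proof of Theorem \ref{MAIN}]
An operation acts on the inverse limits $A^*((\pp^{\infty})^l)$ and commutes with substitutions, so the restriction map is defined.

\emph{Existence.} We now know $(K_d)$ for all $d$. Applying Subsection \ref{assumption} to the transformation $U$ of Proposition \ref{univ},
we get maps $U_X:A^*(X)\to B^*(X)\otimes_BH$ which commute with pull-backs and satisfy $U_X\circ\ev=\wh{U}$.
These two properties determine $U_X$ by Propositions \ref{gen} and \ref{blowup}, so it does not depend on the choice of $d\geq\dim X$.
A family as in the Theorem is a transformation $G$ with values in $B$, so $G=\varphi\circ U$ for a $B$-linear map $\varphi:H\to B$. Put
$$
G_X=(id\otimes\varphi)\circ U_X:A^*(X)\to B^*(X).
$$
These maps commute with pull-backs, because pull-backs are $B$-linear. They satisfy
$$
G_X\bigl(\alpha(c_1^A(L_1),\dots,c_1^A(L_l))\bigr)=G(\alpha)\bigl(c_1^B(L_1),\dots,c_1^B(L_l)\bigr).
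$$
Taking $\alpha=0$ shows that they preserve zero. Taking $X=(\pp^N)^l$ shows that the resulting operation restricts to the given family.

\emph{Uniqueness.} Let $G$ be an operation, and let $a\in A^*(X)$ with $X$ connected. By Proposition \ref{gen}, there is a modification $\pi:X'\to X$
with $\pi^*a=\alpha(c_1^A(L_1),\dots,c_1^A(L_l))$. Every line bundle is a difference of very ample ones, so by the formal group law we may take the
$L_i$ very ample. Then $\pi^*a=f^*\alpha$ for a map $f:X'\to(\pp^N)^l\subset(\pp^{\infty})^l$, and hence $\pi^*G(a)=f^*G(\alpha)$.
Since $\pi^*$ is injective, $G(a)$ is determined by the restriction of $G$ to products of projective spaces.
\end{proof}

\section{Poly-operations}
\label{sec-poly}

An (external) \emph{poly-operation} is a collection of maps $\prod_{i=1}^rA_i^*(X_i)\to B^*(\prod_{i=1}^rX_i)$ which commute with pull-backs in each
$X_i$ and vanish whenever one of the arguments does. Their classification follows formally from Theorem \ref{MAIN}.

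\begin{theorem}[{Vishik \cite[Theorem 5.2]{V2}}]
Let $A_1^*,\dots,A_r^*$ be theories of rational type and $B^*$ any theory. Restriction identifies poly-operations with the families of maps
$$
\prod_{i=1}^rA_i^*((\pp^{\infty})^{l_i})\to B^*\Bigl(\prod_{i=1}^r(\pp^{\infty})^{l_i}\Bigr),\qquad l_i\geq0,
$$
which commute with the pull-backs along \textup{(i)--(v)} in each factor and vanish whenever one of the arguments does.
\end{theorem}

\begin{proof}
The theory $A^*=\prod_iA_i^*=\Omega^*\otimes_{\laz}\prod_iA_i$ is of rational type. As observed in \cite[Section 4]{V2}, natural maps $\Phi$ in $r$
arguments correspond bijectively to natural maps $G:A^*\to B^*$ through the mutually inverse formulas
$$
G(a_1,\dots,a_r)=\Delta^*\Phi(a_1,\dots,a_r),\qquad \Phi(a_1,\dots,a_r)=G(\mathrm{pr}_1^*a_1,\dots,\mathrm{pr}_r^*a_r).
$$
These use only diagonals and projections, so they apply both on $\smk$ and on products of projective spaces. Now apply Theorem \ref{MAIN} to $G$.
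By its uniqueness part, the operation obtained from $G$ by setting the $i$-th argument equal to zero vanishes if and only if it vanishes on products of
projective spaces. So the vanishing conditions on the two sides correspond.
\end{proof}

\end{document}
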